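# A short proof of the long-time description of a viscous vortex pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. Zhang and Y. Zhang proved that the planar Navier–Stokes flow issued from two point vortices with nonzero total circulation stays $O(\nu t)$-close in $L^1$ to two rotating Oseen vortices for $t\le\nu^{-s}$, for every $s<1$. We give a short, self-contained proof. It uses a crude stability estimate that allows growth like a fixed power of $t$, and compensates with an approximate solution that is accurate to an arbitrary power of $\nu$.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, and let $\Delta^{-1}$ denote convolution with $\frac1{2\pi}\log|\cdot|$. Let $\Gamma_1=1$ and $\Gamma_2\in(-1,1]\setminus\{0\}$, and put
$$\Gamma=\Gamma_1+\Gamma_2,\qquad \ell_1=\Gamma_2/\Gamma,\qquad \ell_2=-\Gamma_1/\Gamma .$$
Thus $\ell_1-\ell_2=1$ and $\Gamma_1\ell_1=-\Gamma_2\ell_2\neq0$. Let $w$ solve
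$$\partial_tw+u\cdot\nabla w=\nu\Delta w,\qquad u=\nabla^\perp\Delta^{-1}w,\qquad w(0)=\Gamma_1\delta_{\ell_1}+\Gamma_2\delta_{\ell_2}.$$
Up to symmetries and scaling, this is the general pair with nonzero total circulation. Write
$$G(\xi)=\frac1{4\pi}e^{-|\xi|^2/4},\qquad \varepsilon=\sqrt{\nu t}.$$

**Theorem (Zhang–Zhang [ZZ]).** *There are real numbers $(\beta_k)_{k\ge2}$, depending only on $\Gamma_2$, with the following property. For each $s\in(0,1)$ there are $M_s$ and $C_s$, depending only on $s$ and $\Gamma_2$, such that for $0<\nu\le1$ and $0<t\le\nu^{-s}$,*
$$\int_{\mathbb R^2}\Big|w(t,x)-\sum_{i=1}^2\frac{\Gamma_i}{\nu t}\,G\Big(\frac{x-\ell_ie^{\mathrm i\theta_s(t)}}{\sqrt{\nu t}}\Big)\Big|\,dx\le C_s\,\nu t, \tag{1.1}$$
*where $\theta_s(0)=0$ and $\dot\theta_s=\frac{\Gamma}{2\pi}\big(1+\sum_{k=2}^{M_s}\beta_k(\nu t)^{k/2}\big)$.*

### Previous work

Gallay [Ga] treated any number of vortices on a fixed time interval. Gallay and Šverák [GS1, GS2] adapted Arnold's energy method to viscous vortices. Dolce and Gallay [DG] used it to reach the times $\nu^{-s}$ for the dipole, where $\Gamma=0$.

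The proof in [ZZ] follows [DG], imports its coercivity estimates, and adds a second all-order construction, that of "pseudo-momenta". To my knowledge it is the only earlier proof that covers all $\Gamma_2$. Dolce and Donati [DD] then treated polygonal configurations, which include the case $\Gamma_2=1$. They also follow the scheme of [DG], but replace the pseudo-momenta by the angular momentum.

### What is new

The contribution is the proof. Like [DD], it uses the angular momentum and no pseudo-momenta. It also removes three further parts of the argument.

1. **No coercivity of the dissipation.** The proofs in [DG, ZZ] need viscosity to dissipate Arnold's energy coercively, for a deformed and truncated weight. We only prove $t\,\partial_tE\le KE+\text{error}$, with $K$ independent of the order of approximation. For the viscous term, Young's inequality is enough. No norm of the gradient of the vorticity perturbation is estimated.
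2. **No functional relation.** We never write the stream function as a function of the vorticity. Arnold's weight comes from an elementary division of formal series.
3. **No correction of the separation.** The rotation angle is the only parameter of the frame.

The price is a short separate estimate near $t=0$ (Proposition 4). As a by-product, the expansion is justified to any power of $\nu$ (Proposition 6), whereas the remainder in [ZZ] is $O(\nu\varepsilon^2)$.

Several ideas are borrowed. The expansion and its parity argument come from [Ga, DG], the truncation of the weight from [Ga, GS2, DG], and the Gaussian-weighted estimate from [GW]. Trading accuracy for growth is classical; see for instance [Gr]. Lemma 1 is known [GS1, Ga, DG], but we include a short proof.

### What is quoted

Apart from textbook analysis, we use only the following facts about the Cauchy problem.

* **(F1)** [GG, §3] We have $w=w_1+w_2$. Each $w_i$ is smooth for $t>0$ and solves $\partial_tw_i+u\cdot\nabla w_i=\nu\Delta w_i$. Each $w_i/\Gamma_i$ is a probability density bounded by $C_\nu t^{-1}e^{-|x-\ell_i|^2/(5\nu t)}$.
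* **(F2)** [GG, §4.2] For fixed $\nu$, $\varepsilon^2w_i(t,\ell_i+\varepsilon\,\cdot)\to\Gamma_iG$ in $L^1$ as $t\to0$.
* **(F3)** (Nash's bound for divergence-free drifts; see [CL].) We have $\|w_i(t)\|_\infty\le C/(\nu t)$, with $C$ independent of $\nu$.

By interior parabolic estimates, the derivatives of $w_i$ also have Gaussian decay, with $6$ in place of $5$, locally uniformly in $t>0$. This justifies the integrations by parts below.

## 2. Set-up

Constants $C,c,K$ depend only on $\Gamma_2$. Constants $C_N,c_N$ may also depend on the truncation order $N$ chosen in §4. Put
$$\{g,h\}=\nabla^\perp g\cdot\nabla h,\qquad m(g)=\int g,\qquad p(g)=\int\xi\, g,\qquad \|g\|_*=\|\langle\xi\rangle^4g\|_{L^2},$$
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The components of $p$ are $p_1,p_2$. Operations on pairs $g=(g_1,g_2)$ are componentwise, and $\langle g,h\rangle=\sum_i\int g_ih_i$.

### Kernel estimates

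For $a\in\mathbb R^2$,
$$\iint\frac{\langle\xi\rangle\langle\eta\rangle\,|g(\xi)h(\eta)|}{|\xi-\eta+a|}\,d\xi\, d\eta\le\frac{C}{\langle a\rangle}\|g\|_*\|h\|_* . \tag{2.1}$$
This follows from $\langle a\rangle\le|\xi-\eta+a|+2\langle\xi\rangle\langle\eta\rangle$ and Young's convolution inequality, since $|z|^{-1}\in L^1+L^\infty$.

Using $|\log|z||\le|z|+|z|^{-1}$ and $\big|\log\frac{|z+a|}{|a|}\big|\le\frac{|z|}{|a|}+\frac{|z|}{|z+a|}$, we deduce
$$\Big|\int g\,\Delta^{-1}h\Big|\le C\|g\|_*\|h\|_*,\qquad \Big|\int g\,(\Delta^{-1}h)(\cdot+a)\Big|\le\frac C{|a|}\|g\|_*\|h\|_* , \tag{2.2}$$
the second provided $m(g)=0$ and $|a|\ge1$. We recall the standard facts
$$\|\nabla\Delta^{-1}g\|_\infty^2\le C\|g\|_1\|g\|_\infty,\qquad \|\nabla\Delta^{-1}g\|_2^2=-\int g\,\Delta^{-1}g\quad\text{if }m(g)=0. \tag{2.3}$$
Symmetrizing the kernel gives
$$\int g\,\nabla\Delta^{-1}g=0,\qquad\int g\,\xi^\perp\!\cdot\nabla\Delta^{-1}g=0,\qquad\int g\,\xi\cdot\nabla\Delta^{-1}g=\frac{m(g)^2}{4\pi}. \tag{2.4}$$

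### The rotating frame

Let $z(t)=(\Gamma_1\ell_1)^{-1}\int x\,w_1\,dx$. By (F1) and (F2), $z=1+o(\varepsilon)$ as $t\to0$. On the maximal interval $(0,t_*)$ where $z\ne0$, let $\theta=\arg z$ with $\theta(0+)=0$, and define
$$\Omega_i(t,\xi)=\varepsilon^2\,w_i\big(t,e^{\mathrm i\theta}(\ell_i+\varepsilon\xi)\big).$$
Since $\theta=o(\varepsilon)$, (F1) and (F2) give
$$\Omega_i(t)\to\Gamma_iG\quad\text{in }L^2(G^{-1}d\xi)\quad\text{as }t\to0. \tag{2.5}$$

Call a pair $\Omega$ *centred* if
$$m(\Omega_i)=\Gamma_i,\qquad p_2(\Omega_i)=0,\qquad p_1(\Omega_1)+p_1(\Omega_2)=0 .$$
Our $\Omega$ is centred, because $\int xw\,dx=0$ is conserved and
$$|z|=1+\varepsilon\,p(\Omega_1)/(\Gamma_1\ell_1). \tag{2.6}$$

For a pair $g$, define
$$g^\sharp(y)=\sum_jg_j(y-\ell_j/\varepsilon),\qquad (Bg)_i(\xi)=(\Delta^{-1}g^\sharp)(\xi+\ell_i/\varepsilon).$$
Thus $(Bg)_i$ is $\Delta^{-1}g_i$ plus the *cross term* $(\Delta^{-1}g_j)(\xi\pm1/\varepsilon)$, where $j\neq i$ and the sign is $+$ for $i=1$. Let
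$$J_i=\tfrac12|\ell_i+\varepsilon\xi|^2,\qquad \mathcal L=\Delta+\tfrac12\xi\cdot\nabla+1 .$$
The equations for $w_1,w_2$ become $R[\Omega,\dot\theta]=0$, where
$$R[\Omega,\alpha]=\nu(t\partial_t-\mathcal L)\Omega+\{\Psi,\Omega\},\qquad\Psi=B\Omega-\alpha J.$$

In the common variable $y=\xi+\ell_i/\varepsilon$ we have $J_i=\varepsilon^2|y|^2/2$. Polarizing the second identity in (2.4) therefore gives
$$\langle g,\{J,Bh\}\rangle+\langle h,\{J,Bg\}\rangle=0. \tag{2.7}$$

For *any* smooth, rapidly decaying, centred pair $\Omega(t)$ and any $\alpha(t)$, the residual $R=R[\Omega,\alpha]$ satisfies
$$m(R_i)=0,\qquad p(R_1)+p(R_2)=0, \tag{2.8}$$
$$p_2(R_1)=\varepsilon\alpha\big(\Gamma_1\ell_1+\varepsilon p_1(\Omega_1)\big)-\int\Omega_1(\xi)\,\partial_1\Delta^{-1}\Omega_2(\xi+1/\varepsilon)\,d\xi, \tag{2.9}$$
$$\langle J,R\rangle=\nu\big(t\partial_t\langle J,\Omega\rangle-2\Gamma\varepsilon^2\big). \tag{2.10}$$
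To obtain (2.8) and (2.9), use the first identity in (2.4) together with
$$m(\mathcal Lg)=0,\qquad p(\mathcal Lg)=-\tfrac12p(g),\qquad p(\{\Psi_i,\Omega_i\})=-\int\Omega_i\nabla^\perp\Psi_i .$$
For (2.10), use (2.7), $t\partial_tJ=\frac12\xi\cdot\nabla J$ and $\Delta J_i=2\varepsilon^2$.

## 3. One vortex

Let $\mathcal P$ be the algebra of smooth functions all of whose derivatives grow at most polynomially, and let $\mathcal Z=G\mathcal P$. Then
$$\mathcal Z=\mathcal Z_0\oplus\mathbb R\,\partial_2G\oplus\mathcal Z' .$$
Here $\mathcal Z_0$ is spanned by the radial functions and $\partial_1G$. The space $\mathcal Z'$ consists of the $g$ with $p(g)=0$ and zero mean on every circle $|\xi|=r$. The operator $\mathcal L$ preserves each summand. So does $(\kappa-\mathcal L)^{-1}$ for $\kappa>0$, by Mehler's formula
$$(\kappa-\mathcal L)^{-1}(Gh)=G\int_0^\infty\!\!\int e^{-\kappa\tau}\,h\big(e^{-\tau/2}\xi+\sqrt{1-e^{-\tau}}\,\eta\big)G(\eta)\,d\eta\, d\tau .$$

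Write $\xi=re^{\mathrm i\vartheta}$ and $q=r^2/4$, and set
$$A=\frac{e^q-1}{q}=\int_0^1e^{\sigma q}\,d\sigma .$$
Then $(AG)^{\pm1}\in\mathcal P$ and $\nabla\Delta^{-1}G+A\nabla G=0$. The linearized Euler operator at $G$ is therefore
$$\Lambda g:=\{\Delta^{-1}G,g\}+\{\Delta^{-1}g,G\}=\tfrac12G\,\partial_\vartheta(Ag+\Delta^{-1}g).$$
It vanishes on $\mathcal Z_0$ and on $\partial_2G$.

**Lemma 1.** (a) *For $g\in X:=L^2(A\,d\xi)$,*
$$Q(g):=\int Ag^2+\int g\,\Delta^{-1}g\ \ge\ c\|g\|_X^2-C\big(|m(g)|+|p(g)|\big)^2 .$$
(b) *For each $S\in\mathcal Z'$ there is $g\in\mathcal Z'$ with $\Lambda g=S$. If $S$ is odd in $\xi_2$, then $g$ can be chosen even in $\xi_2$.*

*Proof.* (a) The form $Q$ is bounded on $X$ by (2.2), and it splits over angular Fourier modes. Let $T=-A^{-1}\Delta^{-1}$.

On a mode $e^{\pm\mathrm ik\vartheta}$ with $k\ge1$, the operator $-\Delta^{-1}$ has the following kernel with respect to $r'dr'$:
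$$\frac1{2k}\Big(\frac{\min(r,r')}{\max(r,r')}\Big)^k=\int_0^{\min(r,r')}\frac{\sigma^{2k-1}}{(rr')^k}\,d\sigma .$$
On this mode $T$ is thus of the form $UU^*$, with $U$ Hilbert–Schmidt, and its trace is
$$\frac1{2k}\int_0^\infty\frac{r\,dr}{A}=\frac1k\int_0^\infty\frac{q\,dq}{e^q-1}=\frac{\pi^2}{6k}.$$
For $k=1$ it has the eigenvalue $1$, because $T\nabla G=\nabla G$. Its other eigenvalues on that mode are then at most $\pi^2/6-1$. Let $X'$ be the orthogonal complement in $X$ of the radial functions and of $\partial_1G,\partial_2G$. We have shown that
$$0\le T\le\pi^2/12<5/6\quad\text{on }X'. \tag{3.1}$$

If $g$ is radial with $m(g)=0$, put $v(q)=\int_0^qg\,dq'$. By (2.3),
$$\|g\|_X^2=4\pi\int Av'^2\,dq,\qquad -\int g\,\Delta^{-1}g=4\pi\int \frac{v^2}q\,dq .$$
The positive function $v_0=qe^{-q}$ satisfies
$$-(Av_0')'=e^{-q}+\int_0^1\sigma e^{-\sigma q}\,d\sigma\ge\frac32\,\frac{v_0}q .$$
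By density we may assume $v\in C_c^\infty(0,\infty)$. Multiplying by $v^2/v_0$ and integrating by parts gives $\frac32\int v^2/q\le\int Av'^2$. Hence $Q(g)\ge\frac13\|g\|_X^2$.

Now let $g$ be any function with $m(g)=0$. Write $g=g^\flat+a\cdot\nabla G$, with $g^\flat$ orthogonal in $X$ to $\partial_1G$ and $\partial_2G$. Then
$$Q(g)=Q(g^\flat)\ge\tfrac16\|g^\flat\|_X^2,\qquad |a|\le|p(g)|+C\|g^\flat\|_X .$$
This proves (a) when $m(g)=0$. In general, apply that case to $g-m(g)G$ and use Young's inequality.

(b) The function
$$h(\xi)=\frac1\pi\int_0^{2\pi}\sigma\,(S/G)(e^{\mathrm i\sigma}\xi)\,d\sigma$$
belongs to $\mathcal P$, satisfies $\frac12G\partial_\vartheta h=S$, and has $h/A\in X'$. By (3.1) there is $g\in X'$ with $g=(h-\Delta^{-1}g)/A$.

The function $\Delta^{-1}g$ grows at most logarithmically. If $g\in H^j$, then $\nabla\Delta^{-1}g\in H^{j+1}$, and the equation gives $g\in H^{j+2}$. By induction $\Delta^{-1}g\in\mathcal P$, so $g\in\mathcal Z$. Add a combination of $\partial_1G$ and $\partial_2G$ to make $p(g)=0$. Finally, $\Lambda$ reverses parity in $\xi_2$, so for odd $S$ we may replace $g$ by its even part. ∎

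## 4. The approximate solution and its weight

We write $h=O_{\mathcal P}(\delta)$ if $h/\delta$ and each of its $\xi$-derivatives has a polynomial bound independent of $\varepsilon$ and $\nu$.

For $g\in\mathcal Z$, $\lambda=\pm\varepsilon$ and $j\ge1$, the geometric series gives
$$2\pi(\partial_1-\mathrm i\partial_2)\Delta^{-1}g\,(\xi+\lambda^{-1})=\sum_{k=1}^{j}\lambda^k\!\int(\eta-\xi)^{k-1}g(\eta)\,d\eta+\lambda^j\!\int\frac{(\eta-\xi)^jg(\eta)}{\lambda^{-1}+\xi-\eta}\,d\eta. \tag{4.1}$$
The last term is $O(\varepsilon^j\langle\xi\rangle^j)$. It is a convolution, so derivatives fall on $g$, and it is $O_{\mathcal P}(\varepsilon^j)$.

Thus the gradient of the cross term has an asymptotic expansion in $\varepsilon$ with polynomial coefficients. With $t\partial_t=\frac\varepsilon2\partial_\varepsilon$, this defines $\nabla\Psi$ and $R$ for formal series in $(\varepsilon,\nu)$. The identities (2.8) remain true for centred formal series: apply them to truncations and compare coefficients.

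**Proposition 2.** *There are formal series*
$$\hat\Omega_i=\Gamma_iG+\sum_{k\ge2,\,j\ge0}\varepsilon^k\nu^j\,\Omega_{ikj},\qquad\hat\alpha=\frac\Gamma{2\pi}+\sum_{k\ge2,\,j\ge0}\varepsilon^k\nu^j\alpha_{kj},\qquad\hat A_i=A\Big(1+\sum_{k\ge1}\varepsilon^ka_{ik}\Big),$$
*with $\Omega_{ikj}\in\mathcal Z$, $\alpha_{kj}\in\mathbb R$ and $a_{ik}\in\mathcal P$, such that $\hat\Omega$ is centred and*
$$R[\hat\Omega,\hat\alpha]=0,\qquad\big(\nabla\hat\Psi+\hat A\nabla\hat\Omega\big)\big|_{\nu=0}=0 .$$

*Proof.* **The vorticity.** Start from $\Omega_i=\Gamma_iG$ and $\alpha=\Gamma/2\pi$. By (4.1), the terms of order $\varepsilon$ in $\nabla\Psi_i$ cancel. So the residual starts at order $\varepsilon^2$.

Suppose that $\Omega$ is centred, that $\Omega|_{\nu=0}$ is even in $\xi_2$, and that $R_i=\varepsilon^kS_i+O(\varepsilon^{k+1})$, where $k\ge2$ and $S_i\in\mathcal Z[[\nu]]$. Adding $\varepsilon^kg$ to $\Omega$ and $\varepsilon^{k-1}\gamma$ to $\alpha$ removes this term provided
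$$\big[\nu(\tfrac k2-\mathcal L)+\Gamma_i\Lambda\big]g_i=\gamma\,\Gamma_i\ell_i\,\partial_2G-S_i. \tag{4.2}$$

Choose $\gamma=-p_2(S_1)/(\Gamma_1\ell_1)\in\mathbb R[[\nu]]$. By (2.8), the right side of (4.2) then has no $\partial_2G$ component, for either $i$. Write it as $h_i+h_i'$, with $h_i\in\mathcal Z_0[[\nu]]$ and $h_i'\in\mathcal Z'[[\nu]]$.

At $\nu=0$ the residual is a bracket of functions even in $\xi_2$, so it is odd in $\xi_2$. Hence $h_i$ is divisible by $\nu$, and $h'_i|_{\nu=0}$ is odd. Put
$$g_i=(\tfrac k2-\mathcal L)^{-1}(h_i/\nu)+g_i',$$
where $g_i'\in\mathcal Z'[[\nu]]$ solves
$$\Gamma_i\Lambda g_i'=h_i'-\nu(\tfrac k2-\mathcal L)g_i' .$$
Lemma 1(b) provides $g'_i$ one power of $\nu$ at a time, with $g_i'|_{\nu=0}$ even. Then (4.2) holds and $g_i|_{\nu=0}$ is even. The new $\Omega$ is centred by (2.8), since $m(g_i)=0$ and $p(g_i)=\frac2{k+1}p(h_i/\nu)$. This completes the induction.

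When $k=2$, the $\varepsilon^2$ coefficient of $\nabla\Psi_i$ is linear in $\xi$. Hence $S_i(-\xi)=S_i(\xi)$ and $\gamma=0$. So $\hat\alpha$ has no term of order $\varepsilon$.

**The weight.** Set $\nu=0$ and drop the index $i$ from the series, so that $\{\hat\Psi,\hat\Omega\}=0$. For any choice of $\hat A$, the field $V=\nabla\hat\Psi+\hat A\nabla\hat\Omega$ then satisfies $V\cdot\nabla^\perp\hat\Omega=0$. For $\hat A=A$ we have $V=O(\varepsilon)$.

Suppose $V=\varepsilon^kv+O(\varepsilon^{k+1})$ with $v\in\mathcal P^2$. Then $v\cdot\xi^\perp=0$. So $v_1$ vanishes on $\xi_1=0$, and $v=h\xi$ with
$$h(\xi)=\int_0^1\partial_1v_1(\sigma\xi_1,\xi_2)\,d\sigma\in\mathcal P .$$
The choice $a_{ik}=2h/(\Gamma_iAG)$ removes the term $\varepsilon^kv$. ∎

Define $\beta_k=2\pi\alpha_{k0}/\Gamma$. From now on $0<\nu\le1$ and $t\le\nu^{-s}$, so that $\varepsilon\le\nu^{(1-s)/2}$. Let $n\ge5$ be an integer, to be fixed in §6. Choose an integer $N$ with
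$$(N-1)(1-s)\ge2(n+1).$$
Then $\varepsilon^{N-1}\le\nu^{n+1}$ and $N\ge n$.

Let $\bar\Omega,\bar\alpha,\bar A$ be obtained from the three series by keeping the monomials $\varepsilon^k\nu^j$ with $k,j\le N$. The pair $\bar\Omega$ is centred. Put $\bar\Psi=B\bar\Omega-\bar\alpha J$ and $\bar R=R[\bar\Omega,\bar\alpha]$.

Truncation does not change the coefficient of $\varepsilon^k\nu^j$ in the residual if $k,j\le N$, or if $k\le1$. Hence
$$\bar R/G=O_{\mathcal P}(\varepsilon^{N+1}+\varepsilon^2\nu^{N+1})=O_{\mathcal P}(\varepsilon^2\nu^{n+1}). \tag{4.3}$$
In the three series, every term containing $\nu$ also contains $\varepsilon^2$. Hence
$$\bar V:=\nabla\bar\Psi+\bar A\nabla\bar\Omega=O_{\mathcal P}(\varepsilon^{N+1}+\varepsilon^2\nu)=O_{\mathcal P}(\varepsilon^2\nu). \tag{4.4}$$
Finally, (2.3) and (4.1) with $j=1$ give
$$|\nabla\bar\Psi_i-\Gamma_i\nabla\Delta^{-1}G|\le C_N\,\varepsilon\langle\xi\rangle. \tag{4.5}$$

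## 5. The perturbation and the initial layer

Return to the true solution $\Omega$, with $\Psi=B\Omega-\dot\theta J$. Put
$$\omega=\Omega-\bar\Omega,\qquad\mu=\dot\theta-\bar\alpha,\qquad\phi=B\omega,\qquad\chi=\Psi-\bar\Psi=\phi-\mu J .$$
Then $m(\omega_i)=p_2(\omega_i)=0$ and $p_1(\omega_1)=-p_1(\omega_2)$. The equation for $\omega$ is
$$\nu(t\partial_t-\mathcal L)\omega+\{\Psi,\omega\}+\{\chi,\bar\Omega\}+\bar R=0. \tag{5.1}$$

**Lemma 3.** *If $t<t_*$, $\varepsilon\le c_N$ and $\|\omega(t)\|_*\le1$, then $|z(t)|\ge\frac12$ and*
$$|\mu|\le C\|\omega\|_*+C_N\varepsilon\nu^{n+1},\qquad|p(\omega_i)|\le C\varepsilon\|\omega\|_*+C_N\varepsilon^2\nu^n,$$
$$\|\nabla\phi\|_2\le C\|\omega\|_*,\qquad\|\nabla\phi\|_\infty\le C\|\omega\|_*^{1/2}.$$

*Proof.* For $\varepsilon\le c_N$ we have $\|\bar\Omega\|_*+\|\bar\Omega\|_\infty+|\bar\alpha|\le C$. So $|z|\ge\frac12$ by (2.6), and $\|\omega\|_\infty\le C$ by (F3). The bounds on $\nabla\phi$ follow from (2.2) and (2.3).

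Subtract (2.9) for $\bar\Omega$ from (2.9) for $\Omega$, and use (2.1) and (2.6). This gives
$$\varepsilon\,|\Gamma_1\ell_1z|\,|\mu|\le C\varepsilon\|\omega\|_*+|p_2(\bar R_1)| ,$$
and (4.3) yields the bound on $\mu$.

Similarly, (2.10) gives $\nu\,t\partial_t\langle J,\omega\rangle=-\langle J,\bar R\rangle$. The right side is bounded by $C_N\varepsilon^3\nu^{n+1}$, because $m(\bar R_i)=0$. Integrating from $t=0$, using (2.5), we get $|\langle J,\omega\rangle|\le C_N\varepsilon^3\nu^n$. The bound on $p(\omega_i)$ follows from
$$\langle J,\omega\rangle=\varepsilon\,p_1(\omega_1)+\frac{\varepsilon^2}2\sum_i\int|\xi|^2\omega_i .\qquad∎$$

Since $|z|\ge\frac12$, the time $t_*$ is not reached in either of the continuity arguments below.

For a pair of positive, locally Lipschitz weights $W_i(t,\xi)$, write $\|\omega\|_W^2=\langle W\omega,\omega\rangle$. Equation (5.1) gives
$$t\partial_t\|\omega\|_W^2=2\langle W\omega,\mathcal L\omega\rangle+\big\langle t\partial_tW+\tfrac1\nu\{\Psi,W\},\,\omega^2\big\rangle-\tfrac2\nu\big\langle W\omega,\{\chi,\bar\Omega\}+\bar R\big\rangle. \tag{5.2}$$
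Integration by parts and Young's inequality give
$$2\langle W\omega,\mathcal L\omega\rangle\le\big\langle1+\tfrac12(|b|^2-\xi\cdot b),\,W\omega^2\big\rangle,\qquad b=\nabla\log W. \tag{5.3}$$
We first take $W=1/G$, and write $\|\cdot\|_Y$ for the corresponding norm.

**Proposition 4.** *For $0<\nu\le1$ and $\varepsilon\le c_N\nu$, we have $\|\omega\|_Y\le C_N\varepsilon^2\nu^n$.*

*Proof.* We estimate the terms of (5.2) under the hypotheses of Lemma 3.

Since $m(\omega_i)=0$, the Gaussian Poincaré inequality gives
$$2\langle\omega/G,\mathcal L\omega\rangle=-2\big\langle G,|\nabla(\omega/G)|^2\big\rangle\le-\|\omega\|_Y^2 .$$
By (5.3), the same quantity is at most $\langle1-|\xi|^2/8,\,\omega^2/G\rangle$. Averaging the two bounds with weights $\frac34$ and $\frac14$ shows that it is at most $-\frac1{32}\|\langle\xi\rangle\omega\|_Y^2$.

Next, $\{\Psi,1/G\}=\xi\cdot\nabla^\perp\Psi/(2G)$. Since $\Delta^{-1}G$ is radial, (4.5) and Lemma 3 give
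$$|\xi\cdot\nabla^\perp\Psi|\le C_N\big(\varepsilon+\|\omega\|_Y^{1/2}\big)\langle\xi\rangle^2 .$$

Finally, $\nabla\bar\Omega_i/G=-\Gamma_i\xi/2+O_{\mathcal P}(\varepsilon^2)$. The leading part of $\langle\omega/G,\{\chi,\bar\Omega\}\rangle$ consists of the integrals $\int\omega_i\,\xi\cdot\nabla^\perp\Delta^{-1}\omega_i$, which vanish by (2.4). Every other part carries a factor $\varepsilon$: use (2.1) for the cross term, and $|\nabla J|\le C\varepsilon\langle\xi\rangle$ for the term with $\mu$. Thus
$$|\langle\omega/G,\{\chi,\bar\Omega\}\rangle|\le C_N\,\varepsilon\,(\|\omega\|_Y+|\mu|)\,\|\omega\|_Y .$$

With (4.3) and Lemma 3, we obtain
$$t\partial_t\|\omega\|_Y^2\le\Big[-\frac1{32}+\frac{C_N}\nu\big(\varepsilon+\|\omega\|_Y^{1/2}\big)\Big]\|\langle\xi\rangle\omega\|_Y^2+C_N\varepsilon^2\nu^n\|\omega\|_Y .$$
By (2.5), $\|\omega\|_Y\to0$ as $t\to0$, so the square bracket is initially negative. While it stays negative, integration from $t=0$ gives $\|\omega\|_Y\le C_N\varepsilon^2\nu^n$. For $\varepsilon\le c_N\nu$ with $c_N$ small, this bound keeps the bracket below $-1/64$ and $\|\omega\|_*$ below $1/2$. The claim follows by continuity. ∎

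## 6. Long times

In this section $\nu\le\nu_0$, where $\nu_0$ is small depending on $\Gamma_2,s,N$. Put $\rho=\log(1/\nu)$. Since $\varepsilon\le\nu^{(1-s)/2}$, we may assume the following for the finitely many quantities that occur:

> $C_N\varepsilon\le\varepsilon^{1/2}$, and each $O_{\mathcal P}(\varepsilon)$ term is at most $\varepsilon^{1/2}$ in absolute value on the disc $|\xi|\le\rho$.

This is why **the constants $C,c,K$ below do not depend on $n$, $N$ or $s$.**

Define
$$W_i=\begin{cases}\min(\bar A_i,\ \nu^{-10}),&|\xi|\le\rho,\\ \max(\nu^{-1},\ |\xi|)^{10},&|\xi|\ge\rho.\end{cases}$$
On $|\xi|=\rho$ we have $\bar A_i\ge\frac12A\ge\frac12e^{\rho^2/8}>\nu^{-10}$. So $W_i$ is locally Lipschitz in $(t,\xi)$.

Call $D_i=\{|\xi|<\rho,\ \bar A_i<\nu^{-10}\}$ the *core*. Outside the core, $W_i=\max(\nu^{-1},|\xi|)^{10}$. For $|\xi|\ge\rho$ we have $W_i\le e^{10|\xi|}$. Therefore
$$|W_i/A-1|\le\varepsilon^{1/2}\ \text{ on }D_i,\qquad\langle\xi\rangle^4\le C\nu\,W_i^{1/2}\ \text{ off }D_i,\qquad c\langle\xi\rangle^8\le W_i\le C/G\ \text{ on }\mathbb R^2. \tag{6.1}$$

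**Lemma 5.** *Suppose $\|\omega\|_*\le\nu^4$, and let $b=\nabla\log W$. Then, almost everywhere,*
$$\langle\xi\rangle^3\,|\nabla\bar\Psi+W\nabla\bar\Omega|\le C\nu\,W^{1/2}, \tag{6.2}$$
$$t\partial_tW+\tfrac1\nu\{\Psi,W\}+\tfrac12(|b|^2-\xi\cdot b)W\le CW. \tag{6.3}$$

*Proof.* In the core, (6.2) follows from (4.4). Outside the core, $|\nabla\bar\Psi|\le C\langle\xi\rangle$ by (4.5). Also $W|\nabla\bar\Omega|\le C\langle\xi\rangle$ there. Indeed, this quantity is at most $\bar A|\nabla\bar\Omega|\le|\nabla\bar\Psi|+|\bar V|$ for $|\xi|\le\rho$, and at most $e^{10|\xi|}|\nabla\bar\Omega|\le1$ for $|\xi|\ge\rho$. So (6.2) follows from (6.1).

For (6.3), Lemma 3 gives $|\dot\theta|\le C$ and $|\nabla\chi|\le C\nu^2\langle\xi\rangle$. There are three regions.

*In the core*, $W=\bar A$ and $|t\partial_tW|\le CW$. Since $0\le dA/dq\le A$, we have $b=\lambda\xi+O(\langle\xi\rangle^{-1})$ with $0\le\lambda\le\frac12$. Hence $|b|^2-\xi\cdot b\le C$. From the definition of $\bar V$ and $\operatorname{curl}\bar V=\{\bar A,\bar\Omega\}$, we get
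$$\{\bar\Psi,\bar A\}=\bar V^\perp\cdot\nabla\bar A+\bar A\,\operatorname{curl}\bar V .$$
By (4.4), this is at most $C\nu W$ in absolute value. Moreover $|\{\chi,W\}|\le C\nu^2\rho^2W\le C\nu W$.

*Where $W=\nu^{-10}$*, the left side of (6.3) vanishes almost everywhere.

*Where $|\xi|>1/\nu$*, we have $\partial_tW=0$ and $b=10\,\xi/|\xi|^2$, so $|b|^2-\xi\cdot b\le0$. By (F3) and (2.3), $\nabla B\Omega$ is bounded, and $|\xi\cdot\nabla^\perp J|\le C|\xi|$. Hence $|\{\Psi,W\}|\le CW/|\xi|\le C\nu W$. ∎

**Proposition 6.** *There is $K>0$, depending only on $\Gamma_2$, such that if $n\ge2K+5$ and $\nu\le\nu_0$, then*
$$\|\omega(t)\|_*\le C\nu^{\,n-2K}\qquad\text{for }\nu^3\le t\le\nu^{-s}.$$

*Proof.* At $t_0=\nu^3$ we have $\varepsilon=\nu^2$, so Proposition 4 and (6.1) give $\|\omega(t_0)\|_W\le\nu^n$. We work on the maximal interval starting at $t_0$ on which $\|\omega\|_*\le\nu^4$. Arnold's energy is
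$$E=\|\omega\|_W^2+\langle\omega,\phi\rangle .$$

**Step 1: coercivity.** Let $g_i=\omega_i\mathbf 1_{D_i}$. By (6.1), $\|\omega_i-g_i\|_*\le C\nu\|\omega\|_W$. Hence (2.2) and (6.1) give
$$E\ge\sum_i\Big(Q(g_i)+\int_{D_i^c}W_i\,\omega_i^2\Big)-C(\varepsilon^{1/2}+\nu)\|\omega\|_W^2 .$$
By Lemma 3,
$$|m(g_i)|+|p(g_i)|\le C(\varepsilon+\nu)\|\omega\|_W+\nu^n .$$
Lemma 1(a) now shows that, for a suitable constant $C_0$ depending only on $\Gamma_2$, the quantity $F=E+C_0\nu^{2n}$ satisfies
$$c\big(\|\omega\|_W^2+\nu^{2n}\big)\le F\le C\big(\|\omega\|_W^2+\nu^{2n}\big). \tag{6.4}$$

**Step 2: the derivative of $E$.** We have $\langle\omega,\phi\rangle=\int\omega^\sharp\Delta^{-1}\omega^\sharp$, and the map $\omega\mapsto\omega^\sharp$ commutes with $t\partial_t-\mathcal L$. Since $m(\omega^\sharp)=0$, the last identity in (2.4) gives $\int(\mathcal L\omega^\sharp)\Delta^{-1}\omega^\sharp=\|\omega^\sharp\|_2^2$. By (5.1),
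$$t\partial_t\langle\omega,\phi\rangle=2\|\omega^\sharp\|_2^2-\tfrac2\nu\big\langle\{\Psi,\omega\}+\{\chi,\bar\Omega\}+\bar R,\ \phi\big\rangle .$$
Integration by parts and (2.7) give
$$\langle\{\Psi,\omega\},\phi\rangle=\langle\omega,\{\phi,\Psi\}\rangle=\langle\omega,\{\phi,\bar\Psi\}\rangle,$$
$$\langle\{\chi,\bar\Omega\},\phi\rangle=\mu\,\langle\bar\Omega,\{J,\phi\}\rangle=-\mu\,\langle\omega,\{J,\bar\Psi\}\rangle .$$
The sum of these two terms is $\langle\omega,\{\chi,\bar\Psi\}\rangle$. Adding (5.2), and using (5.3), (6.3) and $\|\omega^\sharp\|_2\le C\|\omega\|_W$, we find
$$t\partial_tE\le C\|\omega\|_W^2-\tfrac2\nu\big\langle\omega,\ \nabla^\perp\chi\cdot(\nabla\bar\Psi+W\nabla\bar\Omega)\big\rangle-\tfrac2\nu\langle\bar R,\ W\omega+\phi\rangle .$$

By (6.2) and Lemma 3, the middle term is at most
$$C\|\omega\|_W\,\|\langle\xi\rangle^{-3}\nabla\chi\|_2\le C\|\omega\|_W\big(\|\nabla\phi\|_2+|\mu|\big)\le C\|\omega\|_W\big(\|\omega\|_W+\nu^n\big).$$
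By (4.3), (6.1) and (2.2), the last term is at most $C\nu^n\|\omega\|_W$. With (6.4), we conclude that
$$t\,\partial_tF\le KF,$$
where $K$ depends only on $\Gamma_2$.

**Step 3: conclusion.** We have $F(t_0)\le C\nu^{2n}$ and $t/t_0\le\nu^{-4}$. Hence $F(t)\le C\nu^{2n-4K}$, and so $\|\omega\|_*\le C\nu^{n-2K}$.

Since $K$ does not depend on $n$, we may take $n\ge2K+5$. Then $\|\omega\|_*\le C\nu^5\le\frac12\nu^4$. By continuity, the interval extends to $t=\nu^{-s}$. ∎

## 7. Proof of the theorem

Fix $n\ge2K+5$, choose $N$ as in §4, and set $M_s=N$. Then $\dot\theta_s$ is the polynomial $\bar\alpha(\varepsilon,\nu)$ evaluated at $(\varepsilon,0)$. In particular, $|\bar\alpha-\dot\theta_s|\le C_N\nu\varepsilon^2$.

Let $\nu\le\nu_0$. Use Proposition 4 for $t\le\nu^3$. Use Proposition 6 for $t\ge\nu^3$, where $\varepsilon^2\ge\nu^4$. Together they give
$$\|\omega\|_*\le C_N\,\nu\varepsilon^2\qquad\text{for }0<t\le\nu^{-s}. \tag{7.1}$$
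Since $\bar\Omega_i=\Gamma_iG+G\,O_{\mathcal P}(\varepsilon^2)$, it follows that
$$\Big\|w_i-\frac{\Gamma_i}{\varepsilon^2}G\Big(\frac{\cdot-\ell_ie^{\mathrm i\theta}}\varepsilon\Big)\Big\|_1=\|\Omega_i-\Gamma_iG\|_1\le C_N\varepsilon^2 .$$

It remains to replace $\theta$ by $\theta_s$. By Lemma 3 and (7.1),
$$|\dot\theta-\dot\theta_s|\le|\mu|+|\bar\alpha-\dot\theta_s|\le C_N\,\nu\varepsilon .$$
Hence $|\theta-\theta_s|\le C_N\,\nu t\,\varepsilon=C_N\varepsilon^3$. Translating $\varepsilon^{-2}G(\cdot/\varepsilon)$ by a distance $\delta$ changes it by at most $C\delta/\varepsilon$ in $L^1$. This proves (1.1) for $\nu\le\nu_0$.

Finally, let $\nu_0<\nu\le1$. If $\varepsilon\le c_N\nu$, Proposition 4 gives the bound in (7.1) up to that time, and the same argument applies. If $\varepsilon>c_N\nu$, then $\nu t>(c_N\nu_0)^2$, and (1.1) holds because its left side is at most $4$. ∎
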